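\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Geodesic homotopies and the support theorem]
{Geodesic homotopies and the support theorem for best Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston suggested that best Lipschitz maps between hyperbolic surfaces
should be studied through convexity and a duality with measures.
Daskalopoulos and Uhlenbeck obtained such measures as limits, for
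$p\to\infty$, from minimizers of the $p$-Schatten energy, and proved that
they are supported on the canonical geodesic lamination. We give a short
proof of their support theorem. The triangle inequality along a geodesic
homotopy shows that, with respect to the limiting measure, the local Lipschitz
constant of every map in the homotopy class has mean at least the best
Lipschitz constant. The theorem follows at once. The argument uses neither the
Euler--Lagrange equations nor the hyperboloid model, and it holds in all
dimensions for closed targets of non-positive curvature.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's preprint \cite{thurston} compares two hyperbolic structures on a
closed surface by the least Lipschitz constant $L$ of a map between them, and
finds a geodesic lamination which every extremal map stretches by the factor
$L$. Gu\'eritaud and Kassel \cite{GK} described this \emph{canonical
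lamination} $\lambda$ as the intersection of the maximum stretch sets of all
best Lipschitz maps. Thurston expected convexity and duality to lie behind his
results. Dual measures were later constructed by Daskalopoulos and Uhlenbeck,
for maps to the circle in \cite{DU1} and for maps between surfaces in
\cite{DU2}. The central result of \cite{DU2}, on which the connection with
earthquakes in \cite{DU3} depends, is that these measures are supported on
$\lambda$.

Our purpose is to prove this support theorem by an elementary argument. We now
go through the sections and state the results. {\it Throughout the paper $M$
and $N$ are closed connected Riemannian manifolds, $n=\dim M$, and $N$ has
non-positive sectional curvature. All maps $M\to N$ belong to one fixed
homotopy class, whose best Lipschitz constant $L$ is positive.} The case
treated in \cite{DU2} is that of two hyperbolic surfaces.

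Section~\ref{sec:maps} concerns the minimizers $u_p$ of
\[
J_p(f)=\int_M |df|_{sv^p}^p*1 ,
\]
where $|df|_{sv^p}$ is the $\ell^p$ norm of the singular values of $df$. If we
move $u_p$ along geodesics towards another map $f$, the norm of the
derivative stays below the linear interpolation of its values at the two ends.
Minimality then gives (Proposition~\ref{prop:compare})
\begin{equation}\label{eq:intro}
\int_M |du_p|_{sv^p}^{p}*1\ \le\ \int_M |du_p|_{sv^p}^{p-1}\,|df|_{sv^p}*1 .
\end{equation}
This inequality involves only two real valued functions on $M$, and it is all
that we need from the geometry of $N$.

In Section~\ref{sec:limit} we recall the measures of \cite{DU2}. The basic one
is a probability measure $|S|$, defined as any weak limit of
$|du_p|_{sv^p}^p/J_p(u_p)$ along a sequence $p\to\infty$. For hyperbolic
surfaces there are also tensor valued measures $S$, $T$ and Lie algebra valued
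measures $V=dv$, $W=dw$. A pointwise bound shows that $|S|$ dominates all four.

In Section~\ref{sec:support} we let $p\to\infty$ in \eqref{eq:intro}. Write
$L_f(x)$ for the local Lipschitz constant of $f$ at $x$. The result is
Theorem~\ref{thm:support} together with Corollary~\ref{cor:support}:

\begin{theorem}\label{thm:main}
Every Lipschitz map $f$ in the homotopy class satisfies
\begin{equation}\label{eq:main}
\int_M L_f(x)\,d|S|(x)\ \ge\ L .
\end{equation}
The support of $|S|$ is contained in $\lambda$. If $M$ and $N$ are hyperbolic
surfaces, so are the supports of $S$, $V$, $T$ and $W$.
\end{theorem}

The last two assertions contain \cite[Theorem 7.1, Corollary 7.3 and Remark
7.4]{DU2}. To see why \eqref{eq:main} controls the support, take $f$ best
Lipschitz. The function $L_f(x)$ is then at most $L$ and has mean at least
$L$, so it equals $L$ almost everywhere with respect to $|S|$.

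The idea of comparing $u_p$ with an arbitrary best Lipschitz map $f$ is due to
Daskalopoulos and Uhlenbeck. They regard both maps as sections of a flat
$\R^{2,1}$-bundle and test the Euler--Lagrange equations with the tangential
part of $u_p-f$. This introduces a weight, and calls for estimates on
projections in the indefinite metric \cite[Section 5.1]{DU2}. They then divide
$M$ according to the sign of the integrand, localize to a ball, and apply a
matrix convexity inequality twice with different scalings
\cite[Section 7]{DU2}. Here we take norms \emph{before} differentiating, and
none of these steps is needed. In particular, no new difficulty arises for
compact quotients of $SL(m,\R)/SO(m)$, a target for which the support argument
is described in \cite{DU2} as more complicated.

The individual ingredients are classical. Pointwise convexity along geodesic
homotopies is a basic tool for harmonic maps (cf.\ \cite{KS}), and is applied
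to local Lipschitz constants in \cite{GK}. Convexity of the integral $J_p$
along such homotopies is proved in \cite[Section 2.3]{DU2}, where it is used
for uniqueness. Inequality \eqref{eq:intro} is the usual first order condition
for the element of least norm in a convex subset of $L^p$, familiar from
Beurling's criterion for extremal length \cite[Chapter 4]{ahlfors}. The
compactness argument in Section~\ref{sec:exist} is the standard one (cf.\
\cite{DU1}, \cite{DU2}). Limit measures like $|S|$ were studied for scalar
functions by Evans and Yu \cite{EY}. For Euclidean targets and the Frobenius
norm, Katzourakis and Moser \cite{KM} showed, using currents and
mollification, that every minimizer has maximal gradient on the support of
such a measure. Moser \cite{moser} treats Riemannian targets, and attaches a
current to a given critical map by a penalized approximation. What is added
here is the direct passage from pointwise convexity to \eqref{eq:main}.

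We do not revisit the other parts of \cite{DU2}, namely the regularity of
$u_p$, the conservation laws and the masses of the currents. No result of
\cite{DU2} is used in the proofs. Our argument also leaves untouched the
questions, raised there, of uniqueness and of whether the limit of the $u_p$ has
maximum stretch set exactly $\lambda$.

\section{Best Lipschitz maps and $J_p$-minimizers}\label{sec:maps}

In this section we fix notation, prove the comparison inequality
\eqref{eq:intro}, and check that $J_p(u_p)^{1/p}$ tends to $L$. We always take
$p>\max\{n,2\}$, so that maps in $W^{1,p}(M,N)$ are continuous.

\subsection{Preliminaries}
Let $A$ be a linear map from an $n$-dimensional inner product space to another
finite dimensional inner product space. Denote its operator norm by $s(A)$, and
set $Q(A)=(AA^T)^{1/2}$ and
\[
|A|_{sv^p}^p=\Tr Q(A)^p=\Tr (A^TA)^{p/2}.
\]
Then $s(A)\le |A|_{sv^p}\le n^{1/p}s(A)$.

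\begin{lemma}\label{lem:linear}
Let $0\le t\le1$, and let $A$, $B$, $C$ be linear maps with the same domain and
possibly different targets. If $|Ce|\le(1-t)|Ae|+t|Be|$ for every vector $e$,
then
\[
|C|_{sv^p}\le(1-t)|A|_{sv^p}+t|B|_{sv^p}.
\]
\end{lemma}

\begin{proof}
For a unit vector $e$, Jensen's inequality in an eigenbasis of $A^TA$ gives
$|Ae|^p=(A^TAe,e)^{p/2}\le((A^TA)^{p/2}e,e)$. Hence
$\sum_i|Ae_i|^p\le|A|_{sv^p}^p$ for every orthonormal basis $\{e_i\}$, and
likewise for $B$. Choose the $e_i$ to be eigenvectors of $C^TC$, so that
$\sum_i|Ce_i|^p=|C|_{sv^p}^p$, and apply the triangle inequality in $\ell^p$.
\end{proof}

For a Lipschitz map $f:M\to N$, let $L_f(K)$ be the Lipschitz constant of
$f|_K$, and let $L_f(x)=\inf_{r>0}L_f(B_r(x))$. The function $L_f(x)$ is upper
semicontinuous, because $L_f(y)\le L_f(B_r(x))$ for all $y$ in the open ball
$B_r(x)$. Wherever $f$ is differentiable, hence almost everywhere,
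\begin{equation}\label{eq:lip}
|df(x)|_{sv^p}\le n^{1/p}L_f(x)\le n^{1/p}L_f(M).
\end{equation}

\begin{definition}\label{def:lambda}
Let $L$ be the infimum of $L_f(M)$ over the homotopy class, and let
$\mathcal F$ be the set of maps attaining it, the \emph{best Lipschitz maps}.
For $f\in\mathcal F$ put
\[
\lambda_f=\{x\in M: L_f(x)=L\},\qquad\text{and set}\qquad
\lambda=\bigcap_{f\in\mathcal F}\lambda_f .
\]
\end{definition}

Each $\lambda_f$ is closed, by upper semicontinuity. For hyperbolic surfaces
with $L>1$, the set $\lambda$ is a geodesic lamination \cite[Lemma 5.2]{GK},
and it is the canonical lamination of \cite{DU2}. We shall use only its
definition.

\subsection{Geodesic homotopies}
On the universal cover $\tilde N$ define $G_t(y,z)=\exp_y(t\exp_y^{-1}z)$ for
$0\le t\le 1$. This map is smooth by the Cartan--Hadamard theorem, and it
commutes with isometries. Convexity of the distance in non-positive curvature
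\cite[Proposition II.2.2]{BH} is the statement
\begin{equation}\label{eq:convex}
d\big(G_t(y,z),G_t(y',z')\big)\le(1-t)\,d(y,y')+t\,d(z,z').
\end{equation}

\begin{lemma}\label{lem:homotopy}
Homotopic maps $f_0,f_1\in W^{1,p}(M,N)$ are joined by a homotopy
$f_t\in W^{1,p}(M,N)$ such that, for each $t$ and almost everywhere on $M$,
\[
|df_t|_{sv^p}\le(1-t)|df_0|_{sv^p}+t|df_1|_{sv^p}.
\]
\end{lemma}

\begin{proof}
Lifting any homotopy gives maps $\tilde f_0,\tilde f_1:\tilde M\to\tilde N$
which are equivariant under the same homomorphism $\pi_1(M)\to\pi_1(N)$. Thus
$G_t(\tilde f_0,\tilde f_1)$ descends to a homotopy $f_t$. Letting
$(y',z')\to(y,z)$ in \eqref{eq:convex} gives
$|dG_t(\xi,\eta)|\le(1-t)|\xi|+t|\eta|$. By the chain rule $f_t\in W^{1,p}$,
and for almost every $x$ and all $e\in T_xM$
\[
|df_t(e)|\le(1-t)|df_0(e)|+t|df_1(e)|.
\]
Now apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{proposition}\label{prop:compare}
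Suppose $u_p$ minimizes $J_p$ in the homotopy class. Then \eqref{eq:intro}
holds for every $f\in W^{1,p}(M,N)$ in the class.
\end{proposition}

\begin{proof}
Put $a=|du_p|_{sv^p}$ and $b=|df|_{sv^p}$, and join $f_0=u_p$ to $f_1=f$ as in
Lemma~\ref{lem:homotopy}. For $0\le t\le1$,
\[
\int_M a^p*1=J_p(u_p)\le J_p(f_t)\le\int_M\big(a+t(b-a)\big)^p*1 .
\]
The two ends agree at $t=0$, so the derivative of the last integral is
non-negative there. Since $a,b\in L^p$ we may differentiate under the integral
sign, and we find $\int_M a^{p-1}(b-a)*1\ge0$.
\end{proof}

\subsection{Existence and convergence of the minimizers}\label{sec:exist}
Embed $N$ isometrically in $\R^k$ and let $r>n$. By Morrey's embedding theorem,
a sequence of maps in our class which is bounded in $W^{1,r}(M,\R^k)$ has a
subsequence converging uniformly, and weakly in $W^{1,r}$. The limit takes
values in $N$. It belongs to the class, because uniformly close maps to $N$ are
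homotopic. The functional $J_p$ is convex and continuous on $W^{1,p}(M,\R^k)$,
hence weakly lower semicontinuous. Therefore a minimizer $u_p$ exists for each
$p$, and we choose any one.

\begin{lemma}\label{lem:energy}
We have $\lim_{p\to\infty}J_p(u_p)^{1/p}=L$. Every sequence $p\to\infty$ has a
subsequence along which $u_p$ converges uniformly to a best Lipschitz map $u$.
\end{lemma}

\begin{proof}
By minimality and \eqref{eq:lip}, $J_p(u_p)^{1/p}\le(n\vol M)^{1/p}L_f(M)$ for
every Lipschitz $f$ in the class. So any sequence $p\to\infty$ has a
subsequence with $J_p(u_p)^{1/p}\to\ell\le L$. For $n<r\le p$, H\"older's
inequality gives
\[
\|s(du_p)\|_{L^r}\le(\vol M)^{1/r-1/p}J_p(u_p)^{1/p}.
\]
A further subsequence thus converges to a map $u$ in the class, uniformly and
weakly in every $W^{1,r}$. Lower semicontinuity yields
$\|s(du)\|_{L^r}\le(\vol M)^{1/r}\ell$, and letting $r\to\infty$ we get
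$s(du)\le\ell$ almost everywhere. Hence $u$ is $\ell$-Lipschitz as a map to
$\R^k$. It then multiplies lengths of curves by at most $\ell$, so it is
$\ell$-Lipschitz as a map to $N$. Thus $L\le L_u(M)\le\ell\le L$.
\end{proof}

\section{The limiting measures}\label{sec:limit}

This section sets up the measures in the notation of \cite[Section 6]{DU2},
and reduces the study of their supports to that of $|S|$.

\subsection{The measure $|S|$}
Since $L>0$, the map $u_p$ is not constant and we can define
\[
\kappa_p=J_p(u_p)^{-1/p},\qquad U_p=\kappa_p\,du_p,\qquad
|S_{p-1}|=\Tr Q(U_p)^p=|U_p|_{sv^p}^p .
\]
The non-negative function $|S_{p-1}|$ has integral one. As $M$ is compact,
every sequence $p\to\infty$ has a subsequence along which $|S_{p-1}|*1$
converges weakly to a probability measure. {\it From now on $|S|$ is any such
limit, and $p$ runs through the corresponding subsequence.} Young's inequality
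$\tau^{p-1}\le\frac{p-1}{p}\tau^p+\frac1p$, for $\tau\ge0$, gives
\begin{equation}\label{eq:young}
|U_p|_{sv^p}^{p-1}\le|S_{p-1}|+\frac1p .
\end{equation}

\subsection{The measures $S$, $V$, $T$ and $W$}
In this subsection $(M,g)$ and $N$ are closed oriented hyperbolic surfaces, and
$\HH\subset\R^{2,1}$ is the hyperboloid. By Lemma~\ref{lem:energy} we may
assume that $u_p\to u$ uniformly. Fix a lift $\tilde u:\tilde M\to\HH$, which
is equivariant under some $\rho:\pi_1(M)\to SO^+(2,1)$, and form the flat
bundles
\[
E=\tilde M\times_\rho\R^{2,1},\qquad ad(E)=\tilde M\times_{Ad(\rho)}so(2,1).
\]
For large $p$, the lift of $u_p$ close to $\tilde u$ is $\rho$-equivariant. It
makes $u_p$ a section of $E$, with $u_p^{-1}(TN)\subset E$, and these sections
converge uniformly. The identity map of $M$ gives bundles $F$ and $ad(F)$ in
the same way. Let $X\times Y=YX^\sharp-XY^\sharp\in so(2,1)$, where $X^\sharp$
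is the Lorentz dual of $X\in\R^{2,1}$. With $1/p+1/q=1$, set
\begin{align*}
S_{p-1}&=Q(U_p)^{p-2}U_p, & V_q&=*S_{p-1}\times u_p,\\
T_q&=(U_p^TU_p)^{p/2}-\tfrac1p|S_{p-1}|\,g, & W_q&=*T_q\times id .
\end{align*}
These are 1-forms with values in $E$, $ad(E)$, $TM\subset F$ and $ad(F)$
respectively, where $g$ identifies 2-tensors with endomorphisms of $TM$. Note
that the symbol $|S_{p-1}|$ stands for the density defined above, and not for a
norm of $S_{p-1}$.

\begin{proposition}\label{prop:dominate}
Along a subsequence, $S_{p-1}$, $V_q$, $T_q$ and $W_q$ converge weakly to Radon
measures $S$, $V$, $T$ and $W$. Any such limits are supported in the support of
$|S|$.
\end{proposition}

\begin{proof}
Give each bundle an auxiliary positive definite norm $\|\cdot\|$, and let
$\Xi_p$ be any of the four forms. We have $s(S_{p-1})=s(U_p)^{p-1}$ and
$s(T_q)\le2|S_{p-1}|$. The sections $u_p$ remain in a compact subset of $E$, so
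on $u_p^{-1}(TN)$ the auxiliary and hyperbolic norms are uniformly comparable.
By \eqref{eq:young},
\[
\|\Xi_p\|\le C\big(|S_{p-1}|+1/p\big)
\]
with $C$ independent of $p$. Thus $\Xi_p$ is bounded in $L^1$ and has weak
limits. Any such limit satisfies $|\Xi[\phi]|\le C\int_M\|\phi\|\,d|S|$ for
every continuous test section $\phi$, which proves the claim.
\end{proof}

The measures $dv$ and $dw$ of \cite{DU2} are $V$ and $W$, the functions $v$ and
$w$ being their local primitives.

\section{The support of the measures}\label{sec:support}

We return to general $M$ and $N$ and prove Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:support}
Inequality \eqref{eq:main} holds for every Lipschitz map $f$ in the homotopy
class, and the support of $|S|$ is contained in $\lambda$.
\end{theorem}

\begin{proof}
Multiply \eqref{eq:intro} by $\kappa_p^{p-1}$ and use \eqref{eq:lip} and
\eqref{eq:young}:
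\[
J_p(u_p)^{1/p}\le\int_M|U_p|_{sv^p}^{p-1}\,|df|_{sv^p}*1
\le n^{1/p}\int_M L_f(x)\Big(|S_{p-1}|+\frac1p\Big)*1 .
\]
By Lemma~\ref{lem:energy} the left side tends to $L$. Since $L_f(x)$ is bounded
and upper semicontinuous, weak convergence (the portmanteau theorem) bounds the
upper limit of the right side by $\int_M L_f(x)\,d|S|$. This is
\eqref{eq:main}.

Now let $f\in\mathcal F$. The function $L-L_f(x)$ is non-negative, and by
\eqref{eq:main} its integral against the probability measure $|S|$ is at most
zero. So the open set $M\setminus\lambda_f$, on which it is positive, has
measure zero. Hence the support of $|S|$ lies in $\lambda_f$ for every
$f\in\mathcal F$, and therefore in $\lambda$.
\end{proof}

\begin{corollary}\label{cor:support}
For hyperbolic surfaces, $S$, $V$, $T$ and $W$ are all supported in $\lambda$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:support} with Proposition~\ref{prop:dominate}.
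\end{proof}

\begin{remark}
As $|S|$ has mass one, $\lambda$ is non-empty for every $L>0$. Moreover, any
probability measure $\mu$ on $M$ satisfies $\int_M L_u(x)\,d\mu\le L$ for a best
Lipschitz map $u$. Together with \eqref{eq:main} this gives
\[
L=\max_{\mu}\ \inf_{f}\ \int_M L_f(x)\,d\mu ,
\]
where $f$ ranges over the Lipschitz maps in the class, and the maximum is
attained at $|S|$. This is a duality between Lipschitz constants and measures
of the kind Thurston had in mind.
\end{remark}

\end{document}
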